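\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\G{\Gamma}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Real periods and the omitted values of the Gauss map of algebraic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osserman's conjecture states that the Gauss map of a non-flat complete minimal surface of finite total curvature in $\bbR^3$ omits at most two values. From the period conditions we derive an integral formula for surfaces with planar ends whose limit normals lie on a circle. We use it to prove the conjecture, in every genus and for every total curvature, when the Gauss map is proper and ends with a common limit normal have the same ratio of multiplicity to local degree of the Gauss map. For surfaces with proper Gauss map and arbitrary planar ends we show that almost no triple of values can be omitted. The general conjecture is not settled here.
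\end{abstract}

\section{Introduction}
The value distribution theory of minimal surfaces grew out of Bernstein's theorem that an entire minimal graph in $\bbR^3$ is a plane. Osserman \cite{oss59} showed that the normals of any non-flat complete minimal surface are dense in the sphere, and Xavier \cite{xav} that they miss at most six points. Fujimoto \cite{fuj} obtained the optimal bound of four, which is attained by Scherk's doubly periodic surface.

For surfaces of finite total curvature the question becomes one about algebraic curves. Such a surface is conformally a compact Riemann surface with finitely many punctures, and its Gauss map extends holomorphically across them. Osserman \cite{oss64} deduced that at most three values are omitted, and asked whether three can occur. The catenoid omits two values, as do the surfaces constructed by Miyaoka and Sato \cite{ms}. The expected answer is the following.

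\begin{conj}[see \cite{oss64,kat}]\label{conj}
The Gauss map of a non-flat complete minimal surface of finite total curvature in $\bbR^3$ omits at most two values.
\end{conj}

Osserman proved that a counterexample has positive genus and total curvature at most $-12\pi$. This was improved to $-16\pi$ by Weitsman and Xavier \cite{wx}, and to $-20\pi$ by Fang \cite{fang}. A general proof was announced in a preprint of Jorge and Mercuri, but the recent literature \cite{kat,mat} treats the problem as open. One difficulty is that there are many algebraic Weierstrass data that define a complete metric and omit three values (see \cite{kkm} and remark \ref{data} below). What has to be shown is that their periods never close up.

Our goal is to obtain an obstruction to closing the periods that does not depend on the genus, on the degree of the Gauss map, or on the position of its ramification points. To an end of multiplicity $m$, at which the Gauss map has local degree $e$, we attach the {\it weight} $m/e$. We show in theorem \ref{circle} that if the limit normals lie on a circle, then either some end has weight at least $1$, or two ends with different limit normals have weight at least $1/2$. Any three points of the sphere lie on a circle, while the average weight of the ends over three omitted values is at most $1/3$.

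In theorem \ref{main} we use the gap between these numbers to prove conjecture \ref{conj} when every limit normal is omitted and the weight of an end depends only on its limit normal. In theorem \ref{generic} we allow arbitrary weights less than $1$, and exclude all triples of omitted values outside a set of measure zero. These results fall short of the full conjecture, and the last remark of the paper lists the cases that remain.

The closest earlier result that we know is due to Montiel and Ros \cite{mr}. They showed that a holomorphic map to the sphere, all of whose branch values lie on a great circle, has only the three obvious bounded Jacobi fields. It is therefore not the Gauss map of a branched minimal surface with planar ends. In theorem \ref{circle} only the limit normals are constrained, and the circle need not be a great one. Both points are needed for the application to omitted values. Our tools are Stokes' formula and the reciprocity law for differentials with real periods. The vector that we attach to an end has as its imaginary part the torque of Kusner (see \cite{hk}), and the variational identity of the last section is of the kind used by P\'erez and Ros \cite{pr} for embedded surfaces.

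\section{Ends of algebraic minimal surfaces}
We denote by $a\cdot b$ and $a\times b$ the complex bilinear extensions to $\bbC^3$ of the scalar and vector products.

\begin{df}
Let $\G$ be a compact Riemann surface of genus $g$, and let $M=\G\setminus\{p_1,\ldots,p_n\}$. An {\it algebraic minimal surface} is a map $X:M\to\bbR^3$ such that
\begin{equation}\label{weier}
 dX=\im\Psi,\qquad \Psi=\left(1-G^2,\ i(1+G^2),\ 2G\right)\phi .
\end{equation}
Here $G$ is a non-constant meromorphic function and $\phi$ is a non-zero meromorphic differential on $\G$, and the poles of $\Psi$ are exactly the points $p_j$, called the {\it ends}. The zeros of $\Psi$ are the branch points of $X$. If there are none, we say that $X$ is {\it immersed}.
\end{df}

By \cite{oss64}, the immersed algebraic minimal surfaces are precisely the oriented non-flat complete minimal surfaces of finite total curvature. The unit normal of $X$ is
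$$
 N=\frac{\left(2\re G,\ 2\im G,\ |G|^2-1\right)}{1+|G|^2}.
$$
It is defined on all of $\G$, and we call $N(p_j)$ the {\it limit normal} at $p_j$. Any rotation of $X$ can again be written in the form (\ref{weier}). Since $X$ is single-valued, all periods of $\Psi$ on $M$ are real.

\begin{df}
Let $m_j+1$ be the order of the pole of $\Psi$ at $p_j$, and let $e_j$ be the local degree of $G$ there. The {\it multiplicity} of the end is $m_j$, and its {\it weight} is
$$
 \mu_j:=m_j/e_j .
$$
The end is {\it planar} if $\mu_j<1$. A point of $S^2$ is {\it omitted} if it does not lie in $N(M)$. The Gauss map is {\it proper} if every limit normal is omitted, that is, if $N:M\to N(M)$ is a proper map.
\end{df}

\begin{rem}
We always have $m_j\ge 1$. Indeed, since $\Psi\cdot\Psi=0$, the residue at a simple pole would be a non-zero isotropic vector, and such a vector cannot be imaginary. The embedded ends are those with $m_j=1$. Among them the catenoidal ones have weight $1$, and the others have weight $1/2,1/3,\ldots$ The Hopf differential, a constant multiple of $\phi\,dG$, has order $e_j-m_j-2$ at $p_j$.
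\end{rem}

We recall Osserman's count in the form that we will need.

\begin{lem}[\cite{oss64}]\label{count}
If $X$ is immersed, $\deg G=d$, and $k$ values are omitted, then
$$
 \sum_{j=1}^n m_j\le (4-k)d .
$$
In particular $k\le 3$.
\end{lem}
\begin{proof}
Rotate $X$ so that $G$ is finite at the ends. Then $\phi$ has a pole of order $m_j+1$ at each $p_j$, and its divisor of zeros is twice the divisor of poles of $G$. Thus $\sum (m_j+1)=2d-2g+2$. By the Riemann--Hurwitz formula the $k$ omitted values have at least $kd-(2d+2g-2)$ preimages on $\G$. All of these are ends, so $n\ge (k-2)d-2g+2$, and the lemma follows by subtraction.
\end{proof}

\begin{rem}\label{data}
The case $k=3$ cannot be excluded without looking at the periods. For $s\ne 0,1$ consider the genus four curve $y^6=z(z-1)(z-s)^3$, with $G=z$ and $\phi=dz/(z(z-1)y)$. Then $\Psi$ has no zeros, and its only poles are double poles at the points over $0,1,\infty$. All conditions other than the reality of the periods are thus satisfied, and the three ends have weight $1/6$.
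\end{rem}

We now describe a planar end. For a unit vector $v\in\bbR^3$ we put
$$
 L_v:=\{a\in\bbC^3\mid v\times a=ia\}.
$$
This is an isotropic complex line orthogonal to $v$. In particular it contains no non-zero real vector.

\begin{lem}\label{local}
Let $p$ be a planar end with invariants $m,e$ and limit normal $v$, and let $0\ne a\in L_v$. Then near $p$ we have $\Psi=dZ$, where
\begin{equation}\label{ABC}
 Z=A\,a+B\,v+C\,\bar a
\end{equation}
and $A,B,C$ are meromorphic functions of orders $-m$, $e-m$, $2e-m$ at $p$. The vector
\begin{equation}\label{defw}
 w:=\frac12\oint_p Z\times dZ
\end{equation}
lies in $L_v$, and it is zero if the weight of $p$ is less than $1/2$.
\end{lem}
\begin{proof}
After a rotation we may assume that $G(p)=0$, so that $v=(0,0,-1)$, and after rescaling that $a=(1,i,0)$. Then (\ref{weier}) reads
$$
 \Psi=\phi\, a-2G\phi\, v-G^2\phi\,\bar a .
$$
The three coefficients have orders $-m-1$, $e-m-1$ and $2e-m-1$. As $e>m$, the last two are holomorphic at $p$. The period of $\Psi$ around $p$ is therefore a real vector in $L_v$, hence zero, and integration gives (\ref{ABC}). The differentials $A\,dC$ and $B\,dC$ are holomorphic at $p$, so that
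$$
 w=(a\times v)\oint_p A\,dB=-ia\oint_p A\,dB .
$$
Finally, $A\,dB$ has order $e-2m-1$, and is holomorphic if $e>2m$.
\end{proof}

Adding a constant to $Z$ does not change $w$. If all ends are planar, we write $w_j$ for the vector (\ref{defw}) at $p_j$, and set
$$
 W:=w_1+\cdots+w_n .
$$

\section{Two consequences of the reality of periods}
The first consequence is a form of Riemann's reciprocity law. We state it for smooth forms, so that it also applies to the derivative of $\Psi$ in a family.

\begin{lem}\label{recip}
Let $\alpha_k,\beta_k$ be finitely many closed complex one-forms on $M$ with real periods, such that $\sum_k\alpha_k\wedge\beta_k=0$. Suppose that they are exact on a punctured disk around each end, and let $F_k$ be a primitive of $\alpha_k$ on these disks. Then
$$
 \im\sum_{j=1}^n\oint_{p_j}\sum_k F_k\beta_k=0 .
$$
In particular, if all ends of $X$ are planar, then $W$ is a real vector.
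\end{lem}
\begin{proof}
There are functions $f_k,h_k$ on $M$ with $df_k=\im\alpha_k$ and $dh_k=\im\beta_k$. The form
$$
 \eta:=\sum_k\left(f_k\re\beta_k-h_k\re\alpha_k\right)
$$
satisfies $d\eta=\im\sum\alpha_k\wedge\beta_k=0$, and so $\sum_j\oint_{p_j}\eta=0$. Near an end $f_k-\im F_k$ is constant and $\beta_k$ is exact. Integrating the second term of $\eta$ by parts, we thus find
$$
 \oint_{p_j}\eta=\sum_k\oint_{p_j}\left(\im F_k\,\re\beta_k+\re F_k\,\im\beta_k\right)=\im\oint_{p_j}\sum_kF_k\beta_k .
$$
For the last statement, the third component of $W$ is $\sum_j\oint_{p_j}Z_1\Psi_2$, and $\Psi_1\wedge\Psi_2=0$. The other components are treated in the same way.
\end{proof}

The second consequence concerns the moments of the normal. These are divergent integrals, but their finite parts can be computed. We fix a holomorphic coordinate $t_j$ centered at each end, and denote by $M_r$ the complement of the disks $|t_j|<r$. The area form of $X$ is denoted by $d\sigma$.

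\begin{prop}\label{moments}
Suppose that all ends of $X$ are planar, and let $\nu\in\bbR^3$ be a unit vector. For small $r>0$ the integrals
$$
 \int_{M_r}d\sigma,\qquad \int_{M_r}(N\cdot\nu)\,d\sigma,\qquad \int_{M_r}(N\cdot\nu)^2\,d\sigma
$$
are convergent Laurent series in $r$ with finitely many negative powers. Their constant terms are $0$, $\frac12W\cdot\nu$ and $0$, respectively.
\end{prop}
\begin{proof}
We may assume that $\nu=(0,0,1)$. In a local coordinate $\xi+i\zeta$ the Cauchy--Riemann equations give $\re\Psi=X_\zeta\,d\xi-X_\xi\,d\zeta$. Since $X$ is conformal, it follows that
$$
 \sigma_k:=\re\Psi_k\wedge dX_k=(1-N_k^2)\,d\sigma,\qquad k=1,2,3 .
$$
We therefore have
\begin{equation}\label{forms}
 2\,d\sigma=\sigma_1+\sigma_2+\sigma_3,\qquad 2N_3^2\,d\sigma=\sigma_1+\sigma_2-\sigma_3,\qquad N_3\,d\sigma=dX_1\wedge dX_2 .
\end{equation}
As $X$ is single-valued, Stokes' formula gives
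\begin{equation}\label{stokes}
 \int_{M_r}\sigma_k=\sum_j\oint_{|t_j|=r}X_k\re\Psi_k,\qquad
 \int_{M_r}dX_1\wedge dX_2=-\sum_j\oint_{|t_j|=r}X_1\,dX_2,
\end{equation}
with the circles oriented counterclockwise.

At a given end we choose the constant in $Z$ so that $X=\im Z$, and expand $Z_k=\sum_l z_{k,l}\,t^l$. Substituting $X=(Z-\bar Z)/2i$, we obtain
\begin{align*}
 \oint_{|t|=r}X_k\re\Psi_k&=-\pi\sum_l l\,|z_{k,l}|^2r^{2l},\\
 \oint_{|t|=r}X_1\,dX_2&=-\frac12\re\oint_{|t|=r} Z_1\,dZ_2-\pi\sum_l l\,\im(\bar z_{1,l}\,z_{2,l})\,r^{2l}.
\end{align*}
Because of the factor $l$, neither series has a constant term. The remaining integral does not depend on $r$, and its sum over the ends is the third component of $W$, which is real by lemma \ref{recip}. The proposition now follows from (\ref{forms}) and (\ref{stokes}).
\end{proof}

\section{Limit normals on a circle, and Osserman's conjecture}
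The finite part of the integral of a positive function has no sign in general. When the limit normals lie on a circle, however, one combination of the three moments is both positive and convergent.

\begin{theo}\label{circle}
Let $X$ be an algebraic minimal surface, possibly branched. Suppose that all its ends are planar, and that all its limit normals lie on the circle $\{v\in S^2\mid v\cdot\nu=c\}$, where $|\nu|=1$. Then
\begin{equation}\label{formula}
 \int_M(N\cdot\nu-c)^2\,d\sigma=-c\,W\cdot\nu .
\end{equation}
Consequently the circle is not a great circle, $W\ne0$, and there are two ends of weight at least $1/2$ with different limit normals.
\end{theo}
\begin{proof}
Let $I(r)$ be the integral of $(N\cdot\nu-c)^2d\sigma$ over $M_r$. By proposition \ref{moments} it is a Laurent series in $r$ with finitely many negative powers, and its constant term is $-c\,W\cdot\nu$.

Near $p_j$ we have $N\cdot\nu-c=O(|t_j|^{e_j})$, while the density of $d\sigma$ is $O(|t_j|^{-2m_j-2})$. Since $e_j\ge m_j+1$, the integrand is bounded in the coordinate $t_j$. Thus $I(r)$ has a finite limit as $r\to 0$. The negative powers of $r$ must then be absent, and the limit equals the constant term. This proves (\ref{formula}).

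The map $N$ is open, so the left-hand side of (\ref{formula}) is positive. Hence $c\ne 0$ and $W\ne 0$. Suppose that all ends of weight at least $1/2$, if there are any, have the same limit normal $v$. Then $W\in L_v$ by lemma \ref{local}, and $W$ is real by lemma \ref{recip}. This forces $W=0$, a contradiction.
\end{proof}

\begin{rem}
Neither of the thresholds $1$ and $1/2$ in the theorem can be improved. The ends of the catenoid have weight $1$, and its limit normals lie on a great circle.

For the second threshold we give a branched example. Put $I_k=\int_0^1 z^k(1-z^4)^{-1/2}dz$, and on the elliptic curve $y^2=z^4-1$ take
$$
 G=\lambda z,\qquad \phi=\frac{i\,dz}{y^3},\qquad \lambda=\sqrt{I_0/I_2}\,.
$$
The ends are the four points $y=0$. They have $m=1$ and $e=2$, and $|G|=\lambda$ at each of them. Differentiating $z^k/y$ for $k=1,2,3$, we find that modulo exact differentials
$$
 \phi\equiv-\frac{i\,dz}{2y},\qquad G\phi\equiv 0,\qquad G^2\phi\equiv\frac{i\lambda^2z^2dz}{2y}.
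$$
In particular there are no residues. The periods of $\Psi$ are real exactly when $\oint G^2\phi=-\overline{\oint\phi}$ on every cycle. On the suitably oriented cycle over the segment $[-1,1]$ this reads $2\lambda^2I_2=2I_0$. The automorphism $(z,y)\mapsto(iz,y)$ multiplies $\phi$ by $i$ and $G^2\phi$ by $-i$, so the condition also holds on the image of this cycle. The two cycles span the rational homology of the curve, and so all periods are real.
\end{rem}

We now apply the theorem to the circle through three omitted values.

\begin{theo}\label{main}
Let $X$ be an oriented non-flat complete minimal surface of finite total curvature in $\bbR^3$ with proper Gauss map. Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(a)] Any two ends with the same limit normal have the same weight.
\item[(b)] All ends are planar, and those of weight at least $1/2$, if any, have a common limit normal.
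\item[(c)] All ends are embedded, and the Hopf differential is holomorphic on $\G$.
\end{enumerate}
Then the Gauss map of $X$ omits at most two values.
\end{theo}
\begin{proof}
Suppose that $v_1,v_2,v_3$ are omitted. By lemma \ref{count} no other value is omitted. Since the Gauss map is proper, every limit normal is one of the $v_i$, and so the limit normals lie on a circle. Condition (b) then contradicts theorem \ref{circle}. It remains to show that each of the other two conditions implies (b).

In case (c) we have $m_j=1$ and $e_j-m_j-2\ge0$, so all weights are at most $1/3$.

In case (a) let $\mu(v_i)>0$ be the common weight of the ends over $v_i$. All points of $\G$ over $v_i$ are ends, so their local degrees add up to $d$, and their multiplicities add up to $\mu(v_i)d$. Lemma \ref{count} gives
$$
 \mu(v_1)+\mu(v_2)+\mu(v_3)\le 1 .
$$
Hence all three weights are less than $1$, and at most one of them is greater than or equal to $1/2$.
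\end{proof}

Nothing is assumed here about the ramification of the Gauss map on $M$, and the surface need not have any symmetry. In the presence of enough symmetry the hypotheses hold automatically.

\begin{cor}
Conjecture \ref{conj} holds for every oriented surface whose group of intrinsic isometries acts transitively on the ends.
\end{cor}
\begin{proof}
An isometry $\gamma$ of $M$ extends to a conformal or anticonformal automorphism of $\G$, and preserves the multiplicities of the ends. It also preserves the product of the metric with the absolute value of its curvature, which is the pullback by $N$ of the round metric. Thus $N\circ\gamma=R\circ N$ for some orthogonal map $R$, first near an unramified point and then everywhere by analyticity. It follows that $\gamma$ preserves the local degrees of the Gauss map, and that $R$ permutes the omitted values. Every omitted value is a limit normal. So if some value is omitted, then by transitivity the Gauss map is proper and all ends have the same weight, and theorem \ref{main}(a) applies.
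\end{proof}

\section{Extension to families}
For arbitrary planar ends theorem \ref{circle} shows that $W\ne 0$. We now show that this prevents the three limit normals from moving independently.

We fix the following discrete data: the genus $g$, the number $n\ge 3$ of ends, the integers $m_j<e_j$, and a partition of the ends into three non-empty classes $J_1,J_2,J_3$. Consider the holomorphic vector bundle over the Teichm\"uller space of $n$-pointed curves with fiber $H^0(\G,K_\G+\sum(m_j+1)p_j)^3$. In its total space let $\mathcal P$ be the set of those $\Psi$ that define an immersed algebraic minimal surface with invariants $m_j,e_j$, such that the ends in each class $J_i$ have a common limit normal $v_i$.

The equation $\Psi\cdot\Psi=0$, the reality of the periods, the coincidence of limit normals and the lower bounds on the local degrees are real-analytic conditions. The remaining conditions are open. Thus $\mathcal P$ is locally a real-analytic set, and so it is a countable union of real-analytic submanifolds. At a point of $\mathcal P$ we put
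$$
 W^{(i)}:=\sum_{j\in J_i}w_j\in L_{v_i},\qquad i=1,2,3 .
$$

\begin{lem}\label{variation}
Along any smooth path in $\mathcal P$ we have
$$
 \sum_{i=1}^3(v_i\times\dot v_i)\cdot\im W^{(i)}=0 .
$$
\end{lem}
\begin{proof}
Let $s$ be the parameter. We prove the identity at $s=0$. Choose holomorphic coordinates at the ends depending smoothly on $s$, and identify the punctured surfaces with $M$ by a smooth family of diffeomorphisms that preserve these coordinates near the ends. We get a smooth family $\Psi_s$ of closed $\bbC^3$-valued forms on $M$ with real periods. Its derivative $\dot\Psi$ is again closed with real periods.

Locally we can write $\Psi_s=f_s\theta_s$, where $\theta_s$ is a scalar one-form and $f_s\cdot f_s=0$. Therefore
$$
 \sum_{k=1}^3\dot\Psi_k\wedge\Psi_k=(\dot f\cdot f)\,\theta\wedge\theta+(f\cdot f)\,\dot\theta\wedge\theta=0 ,
$$
and lemma \ref{recip} gives
\begin{equation}\label{green}
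 \im\sum_{j=1}^n\oint_{p_j}\dot Z\cdot dZ=0 .
\end{equation}

Choose smooth families of rotations $R_i(s)$ with $R_i(0)=1$ and $R_i(s)v_i(0)=v_i(s)$, and let $\Omega_i\in\bbR^3$ be their angular velocities at $s=0$. Fix $0\ne a\in L_{v_i(0)}$. At an end $p_j$ with $j\in J_i$, lemma \ref{local} gives
$$
 Z_s=R_i(s)\left(A_s\,a+B_s\,v_i(0)+C_s\,\bar a\right),
$$
where $A_s,B_s,C_s$ have orders $-m_j$, $e_j-m_j$, $2e_j-m_j$. They depend smoothly on $s$ if we normalize them to have no constant term. Differentiating at $s=0$, we obtain
$$
 \dot Z\cdot dZ=\Omega_i\cdot(Z\times dZ)+(a\cdot\bar a)\left(\dot A\,dC+\dot C\,dA\right)+\dot B\,dB .
$$
All terms but the first have order at least $2e_j-2m_j-1>0$, and so $\oint_{p_j}\dot Z\cdot dZ=2\,\Omega_i\cdot w_j$. Thus (\ref{green}) becomes $\sum_i\Omega_i\cdot\im W^{(i)}=0$. To finish, we note that $W^{(i)}$ is orthogonal to $v_i$, and that the component of $\Omega_i$ orthogonal to $v_i$ is $v_i\times(\Omega_i\times v_i)=v_i\times\dot v_i$.
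\end{proof}

\begin{theo}\label{generic}
There is a set $\mathcal Z\subset (S^2)^3$ of measure zero with the following property. If an oriented non-flat complete minimal surface of finite total curvature has only planar ends and exactly three limit normals $v_1,v_2,v_3$, then $(v_1,v_2,v_3)\in\mathcal Z$.

In particular, no triple of distinct points outside $\mathcal Z$ is omitted by such a surface with planar ends and proper Gauss map, whatever its genus and total curvature.
\end{theo}
\begin{proof}
There are countably many choices of the discrete data. It is therefore enough to show that for each submanifold $\mathcal S\subset\mathcal P$ the image of the map $(v_1,v_2,v_3):\mathcal S\to(S^2)^3$ has measure zero. By Sard's theorem it suffices to show that the differential of this map is nowhere surjective.

Suppose that it is surjective at some point. Then the vectors $v_i\times\dot v_i$ in lemma \ref{variation} can be chosen independently and arbitrarily in the planes $v_i^\perp$. Since $\im W^{(i)}\in v_i^\perp$, we get $\im W^{(i)}=0$ for each $i$. The line $L_{v_i}$ contains no non-zero real vector, so $W^{(i)}=0$, and hence $W=0$. This contradicts theorem \ref{circle}, because three points of the sphere lie on a circle.

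The last statement follows because, by lemma \ref{count}, a proper Gauss map that omits three values has exactly these values as its limit normals.
\end{proof}

\begin{rem}
By theorems \ref{circle} and \ref{generic}, a counterexample to conjecture \ref{conj} must have one of the following three properties.
\begin{enumerate}
\item Some limit normal is not omitted.
\item Some end has weight at least $1$.
\item There are ends of weight at least $1/2$ over two of the omitted values, and the omitted triple belongs to $\mathcal Z$ and lies on no great circle.
\end{enumerate}
We do not exclude these cases. The integral in (\ref{formula}) diverges at an end of weight at least $1$, and at any end whose limit normal is off the circle, so that such ends require a different argument.
\end{rem}

\begin{thebibliography}{99}

\bibitem{fang} Y.~Fang, {\it On the Gauss map of complete minimal surfaces with finite total curvature}, Indiana Univ. Math. J. {\bf 42} (1993), 1389--1411.

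\bibitem{fuj} H.~Fujimoto, {\it On the number of exceptional values of the Gauss maps of minimal surfaces}, J. Math. Soc. Japan {\bf 40} (1988), 235--247.

\bibitem{hk} D.~Hoffman and H.~Karcher, {\it Complete embedded minimal surfaces of finite total curvature}, in: Geometry V, Encyclopaedia Math. Sci. {\bf 90}, Springer, 1997, 5--93.

\bibitem{kat} S.~Katsuta, {\it The Fujimoto conjecture via total positivity}, arXiv:2605.26258.

\bibitem{kkm} Y.~Kawakami, R.~Kobayashi and R.~Miyaoka, {\it The Gauss map of pseudo-algebraic minimal surfaces}, Forum Math. {\bf 20} (2008), 1055--1069.

\bibitem{mat} J.~Matsumoto, {\it Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$}, arXiv:2602.07551.

\bibitem{ms} R.~Miyaoka and K.~Sato, {\it On complete minimal surfaces whose Gauss map misses two directions}, Arch. Math. {\bf 63} (1994), 565--576.

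\bibitem{mr} S.~Montiel and A.~Ros, {\it Schr\"odinger operators associated to a holomorphic map}, in: Global differential geometry and global analysis (Berlin, 1990), Lecture Notes in Math. {\bf 1481}, Springer, 1991, 147--174.

\bibitem{oss59} R.~Osserman, {\it Proof of a conjecture of Nirenberg}, Comm. Pure Appl. Math. {\bf 12} (1959), 229--232.

\bibitem{oss64} R.~Osserman, {\it Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. {\bf 80} (1964), 340--364.

\bibitem{pr} J.~P\'erez and A.~Ros, {\it The space of properly embedded minimal surfaces with finite total curvature}, Indiana Univ. Math. J. {\bf 45} (1996), 177--204.

\bibitem{wx} A.~Weitsman and F.~Xavier, {\it Some function theoretic properties of the Gauss map for hyperbolic complete minimal surfaces}, Michigan Math. J. {\bf 34} (1987), 275--283.

\bibitem{xav} F.~Xavier, {\it The Gauss map of a complete non-flat minimal surface cannot omit 7 points of the sphere}, Ann. of Math. {\bf 113} (1981), 211--214.

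\end{thebibliography}

\end{document}
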